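\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\Sk}{Sk}

\title{Strong colorings of sums of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 \emph{MSC}.} 03E02, 05D10}

\begin{document}

\begin{abstract}
We prove in ZFC that for every Abelian group $G$ of size less than $\aleph_\omega$ there are an integer $N$ and a coloring $c:G\to\omega$ such that the sums of $N$ distinct elements of any uncountable subset of $G$ take all colors. For groups of size $\aleph_2$ this answers a question of Feldman and Rinot. More generally, every relation $\kappa\not\to[\omega_1]^n_\theta$ transfers to sums of bounded length in all Abelian groups of size $\kappa$. Neither the bound $\aleph_\omega$ nor the number of colors can be improved in ZFC.
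\end{abstract}

\maketitle

\section{Introduction}

Hindman \cite{Hindman} proved that for every finite coloring of the positive integers there is an infinite set all of whose finite sums have the same color. Milliken \cite{Milliken} showed that the uncountable version fails under CH. Improving a theorem of Hindman, Leader and Strauss \cite{HLS}, Komj\'ath \cite{Komjath} and Soukup and Weiss \cite{SoukupWeiss} found in ZFC a coloring $c:\mathbb R\to 2$ such that $c''\FS_2(X)=2$ for every uncountable $X\subseteq\mathbb R$. Here $\FS_k(X)$ is the set of sums of $k$ distinct elements of $X$. Fern\'andez-Bret\'on and Rinot \cite{FBR} then colored an arbitrary Abelian group with $\omega$ colors so that the finite sums from any uncountable set take all of them. In general there is no bound on the lengths of the sums they use, although for groups of size $\aleph_1$ they showed that two summands suffice. Feldman and Rinot \cite[Section 1]{FeldmanRinot} asked whether every Abelian group $G$ of size $\aleph_2$ admits an integer $k$ and a coloring $c:G\to\omega$ with $c''\FS_k(X)=\omega$ for all uncountable $X\subseteq G$. They gave a positive answer, with $k=3$, under the assumption that CH fails.

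We answer their question in ZFC, and for all groups of size less than $\aleph_\omega$.

\begin{theorem}\label{theorem: main}
For every positive integer $m$ there is an integer $N$ such that every Abelian group $G$ of size $\aleph_m$ has a coloring $c:G\to\omega$ with $c''\FS_k(X)=\omega$ for all $k\geq N$ and all uncountable $X\subseteq G$.
\end{theorem}

The symbol $\kappa\not\to[\omega_1]^n_\theta$ means that some coloring of $[\kappa]^n$ with $\theta$ colors takes all of them on $[A]^n$ for every uncountable $A\subseteq\kappa$. If $c:G\to\theta$ takes all colors on $\FS_k(X)$ for every uncountable $X$, then coloring a $k$-element set by the color of its sum shows that $|G|\not\to[\omega_1]^k_\theta$. Converses were known for pairs under additional hypotheses, and reductions in higher dimensions are described as out of reach in \cite[Section 2]{FeldmanRinot}. The main step towards Theorem \ref{theorem: main} is that the converse always holds, at the cost of a bounded number of extra summands.

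\begin{theorem}\label{theorem: transfer}
For every integer $n\geq 2$ there is an integer $N$ with the following property. If $G$ is an uncountable Abelian group, $\theta\geq 2$ is a cardinal and $|G|\not\to[\omega_1]^n_\theta$, then there is $c:G\to\theta$ with $c''\FS_k(X)=\theta$ for all $k\geq N$ and all uncountable $X\subseteq G$.
\end{theorem}

Theorem \ref{theorem: transfer} applies to the relations $\omega_2\not\to[\omega_1]^3_\omega$ of Todorcevic \cite{Todorcevic3D} and $\omega_3\not\to[\omega_1]^4_\omega$ of Todorcevic and Zhang \cite{TZstepping}. We do not determine the least possible $N$. For groups of size $\aleph_2$ our proof gives $N=330$, so the theorem of Feldman and Rinot remains sharper when CH fails.

The proof starts in the same way as the earlier ones. As in \cite{Komjath,SoukupWeiss,FBR}, passing to supports turns a sum into a union $z=r\cup a_1\cup\dots\cup a_k$ of members of a $\Delta$-system with root $r$. As in \cite{FeldmanRinot}, one then tries to extract from $z$ a tuple to which a strong coloring can be applied. The difficulty is that $r$ is arbitrary, and a function of $z$ is told neither where $r$ lies nor how large the sets $a_i$ are. The extraction maps of \cite{FeldmanRinot} come from trees with many branches, which is where cardinal arithmetic enters. We use instead a cut analogous to the function $\Delta'$ of Todorcevic and Zhang \cite{TZ}. That function discards the uncontrolled parts of two clubs by cutting at the last point where two order types agree, so that the cut is computed from the clubs and need not be supplied as a parameter. We cut $z$ at the last point where one weight, computed on the tail of $z$, still exceeds another weight, computed on all of $z$ (Definition \ref{def: cut}). Two such cuts enclose an interval of $z$ that misses the root. The periods of the pattern seen on this interval then tell us how to pass from one summand to another. The function $\Delta'$ itself is used in Section \ref{subsection: alephs} to color $\omega_m$.

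The remainder of this section records notation and the results that we quote. If $z$ is a set of ordinals, then $z(i)$ is its $i$-th element, counting from $0$, and $z[y]=\{z(i):i\in y\}$. We write $a<b$ if every element of $a$ is below every element of $b$. If $y$ is a set of integers, then $y+\tau$ is its translate by $\tau$.

\begin{fact}[\cite{ErdosRado,EHR}]\label{fact: ER}
For every positive integer $n$,
\[(\beth_{n-1})^+\to(\omega_1)^n_\omega\qquad\text{and}\qquad \beth_{n-1}\not\to(\omega)^n_\omega .\]
\end{fact}

A positive integer $s$ is a \emph{period} of a finite word $\psi$ if $\psi(d)=\psi(d+s)$ whenever both sides are defined.

\begin{fact}[\cite{FineWilf}]\label{fact: FW}
A word of length at least $s+s'$ with periods $s$ and $s'$ has period $\gcd(s,s')$.
\end{fact}

\begin{definition}[\cite{TZ}]\label{def: o}
For sets of ordinals $D$ and $C$, identify two points of $D\setminus(\sup(D\cap C)+1)$ if the closed interval between them misses $C$, and let $\osc(D,C)$ be the number of classes. If $\alpha<\beta$ and $C\subseteq\alpha$, $D\subseteq\beta$ are clubs, let
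\[\Delta'(D,C)=\max\{\xi\leq\max(D\cap\alpha):\otp(C\cap\xi)=\otp(D\cap\xi)\}.\]
We write
\[o(D,C)=\osc\bigl(D\setminus\Delta'(D,C),\,C\setminus\Delta'(D,C)\bigr)-2\]
if the right side is defined and is a natural number, and $o(D,C)=0$ otherwise.
\end{definition}

\begin{fact}[A special case of {\cite[Proposition 2.3]{TZ}}]\label{fact: TZ}
Let $S\subseteq\omega_1$ be a stationary set of limit ordinals, and for $\xi\in S$ let $C_\xi$ be a club in $\xi$. If all the $C_\xi$ have the same order type, then for every $j\in\omega$ there are $\xi<\eta$ in $S$ with $o(C_\eta,C_\xi)=j$.
\end{fact}

\section{Proof of the main theorem}

\subsection{From tuples to sums}

Fix an integer $p\geq 2$, an uncountable cardinal $\kappa$ and a function $u:[\kappa]^p\to\omega$ with no infinite homogeneous set. By Ramsey's theorem,
\begin{itemize}
\item[$(*)$] for every $i\in\omega$, every infinite subset of $\kappa$ has an infinite subset on which all values of $u$ exceed $i$.
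\end{itemize}
Put $L=6p^2$ and $K=pL$.

\begin{definition}\label{def: cut}
For a finite $z\subseteq\kappa$ and $\ell\geq p$, let
\[h_\ell(z)=\max\{\min u''[x]^p: x\in[z]^\ell\},\]
with $h_\ell(z)=0$ if $|z|<\ell$. Let
\[\Delta^*_\ell(z)=\max\{\xi\in z: h_\ell(z\setminus\xi)>h_K(z)\},\]
provided that this set is nonempty.
\end{definition}

Thus $h_p(z)$ is the largest value of $u$ on $z$, and $\Delta^*_\ell(z)$ is the largest possible minimum of an $\ell$-element subset of $z$ on which all values of $u$ exceed $h_K(z)$. The pigeonhole principle gives the following.
\begin{itemize}
\item[$(**)$] If $z$ is a union of $q$ sets, each with $h_p\leq i$, and $\ell>q(p-1)$, then $h_\ell(z)\leq i$.
\end{itemize}
So $h_K(z)$ stays bounded while a few summands vary, and it can serve as a threshold for the shorter weights.

The next definition describes what is read off between two cuts.

\begin{definition}\label{def: step}
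Let $J=[x,x+\Lambda]$ be an interval of integers and let $\mathcal H$ be a family of $p$-element sets of integers. Call $y\in[J]^p$ \emph{short} if $\max y-\min y\leq\Lambda/2$.
\begin{enumerate}
\item Let $g$ be the least positive integer such that $y\in\mathcal H\Leftrightarrow y+g\in\mathcal H$ whenever $y$ is short and $y+g\subseteq J$.
\item For $d\geq 1$ with $(p-1)dg\leq\Lambda/2$, let $P_d=\{x+idg:i<p\}$. Put $\psi(d)=1$ if $P_d\in\mathcal H$, and $\psi(d)=0$ otherwise. Let $s$ be the least period of the word $\psi$.
\end{enumerate}
Define $\step(J,\mathcal H)=(p-1)!\cdot sg$.
\end{definition}

This number depends only on $J$ and $\mathcal H\cap[J]^p$, and does not change if both are translated by the same amount.

\begin{definition}\label{def: ruler}
Let $w\geq 1$ and $\rho\geq 0$ be integers. Divide $Lw+\rho$ into the \emph{blocks} $[jw,(j+1)w)$ for $j<L$ and the \emph{remainder} $[Lw,Lw+\rho)$. A family $\mathcal H\subseteq[Lw+\rho]^p$ is a \emph{ruler of width $w$} if the following hold.
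\begin{itemize}
\item[(R1)] Every $y\in[Lw]^p$ whose elements are congruent modulo $w$ belongs to $\mathcal H$.
\item[(R2)] No member of $\mathcal H$ is contained in a single block or in the remainder.
\item[(R3)] If $y,y'\in[Lw]^p$, $j<L$ and $y'=(y\cap jw)\cup((y\setminus jw)+w)$, then $y\in\mathcal H\Leftrightarrow y'\in\mathcal H$.
\end{itemize}
For $p\leq\ell\leq L$, let $x_\ell(\mathcal H)$ be the largest possible minimum of an $\ell$-element set $Y$ with $[Y]^p\subseteq\mathcal H$. Such sets exist by (R1).
\end{definition}

\begin{proposition}\label{prop: ruler}
Let $\mathcal H$ be a ruler of width $w$ and write $x_\ell=x_\ell(\mathcal H)$. Then $x_L<x_p<Lw$, and $\step([x_L,x_p],\mathcal H)=tw$ for some integer $t$ with $1\leq t\leq(p-1)!$.
\end{proposition}

\begin{proof}
By (R1) and (R2) we have $(L-p)w\leq x_p<Lw$, and clearly $x_L\leq x_p$. Let $x_L$ belong to block number $j$. By (R2), a set witnessing the value of $x_L$ has at most $p-1$ points in the remainder and in each of the last $L-j$ blocks. Hence $6p^2\leq(L-j+1)(p-1)$, and so $L-j\geq 6p$. Letting $J=[x_L,x_p]$ and $\Lambda=x_p-x_L$, we get
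\[\Lambda>(L-p)w-(j+1)w\geq 4pw .\]
Let $g$, $P_d$, $\psi$ and $s$ be as in Definition \ref{def: step}.

\begin{claim}
$g$ divides $w$.
\end{claim}

\begin{proof}[Proof of the claim]
By the case $j=0$ of (R3), $w$ has the property that defines $g$. So $g\leq w$. Fix a short $y$, and record which of its successive translates inside $J$ belong to $\mathcal H$. This is a word of length greater than $\Lambda/2\geq 2w$ with periods $g$ and $w$. By Fact \ref{fact: FW} it has period $\gcd(g,w)$. As $y$ was arbitrary, the minimality of $g$ gives $g=\gcd(g,w)$.
\end{proof}

Let $v=w/g$ and $T=\{0,g,2g,\dots,w-g\}$. Since $\Lambda/2+w\leq\Lambda$, every short $y$ with $\min y=x_L$ satisfies
\begin{equation}\label{eq: translate}
y+\tau\subseteq J\quad\text{and}\quad (y\in\mathcal H\Leftrightarrow y+\tau\in\mathcal H)\qquad\text{for all }\tau\in T.
\end{equation}

\begin{claim}
$v$ is a period of $\psi$.
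\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $\psi(d)$ and $\psi(d+v)$ are defined. We can pass from $P_d$ to $P_{d+v}$ by widening the $p-1$ gaps by $w$, one at a time. All sets met on the way are short, have minimum $x_L$, and have gaps of length at least $g$. It suffices to treat one such move, say from $y$ to $y'$, which widens the gap between $y(i)$ and $y(i+1)$.

The intervals $(y(i)+\tau,\,y(i)+\tau+g]$ for $\tau\in T$ cover $(y(i),\,y(i)+w]$, so one of them contains a multiple $j'w$ of $w$. For this $\tau$,
\[y(i)+\tau<j'w\leq y(i+1)+\tau .\]
Thus (R3) applies to $y+\tau$ and $y'+\tau$. Together with \eqref{eq: translate}, this gives $y\in\mathcal H\Leftrightarrow y'\in\mathcal H$.
\end{proof}

The word $\psi$ has length at least $2v$, because $2(p-1)w\leq\Lambda/2$. By Fact \ref{fact: FW} and the minimality of $s$, it follows that $s$ divides $v$. Hence $\psi(s)=\psi(v)=1$ by (R1), that is, $P_s\in\mathcal H$.

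Choose $\tau\in T$ so that the residue of $x_L+\tau$ modulo $w$ is less than $g$. If $ps\leq v$, then $g+(p-1)sg\leq w$, so $P_s+\tau$ is contained in a single block. This contradicts \eqref{eq: translate} and (R2). Therefore $v/s$ is a positive integer smaller than $p$. It divides $(p-1)!$, and $t=(p-1)!\cdot s/v$ is as required.
\end{proof}

\begin{proposition}\label{prop: extract}
Let $n\geq 1$ and $N=K+L+(L+n)(p-1)!$. There is a map $e:[\kappa]^{<\omega}\to[\kappa]^n$ with the following property. Suppose that $r\subseteq\kappa$ is finite and $\mathcal A$ is an uncountable family of pairwise disjoint nonempty finite subsets of $\kappa\setminus r$. Then there is an uncountable $A\subseteq\kappa$ such that for every $k\geq N$, every member of $[A]^n$ has the form $e(r\cup\bigcup\mathcal B)$ with $\mathcal B\in[\mathcal A]^k$.
\end{proposition}

\begin{proof}
Given a finite $z\subseteq\kappa$, let $i^-$ and $i^+$ be such that $z(i^-)=\Delta^*_L(z)$ and $z(i^+)=\Delta^*_p(z)$. Put
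\[\sigma(z)=\step\bigl([i^-,i^+],\ \{y\in[\,|z|\,]^p:u(z[y])>h_K(z)\}\bigr)\]
and
\[e(z)=\bigl\{z\bigl(i^--(L+j)\sigma(z)\bigr):j<n\bigr\}.\]
If one of the cuts is undefined or one of these indices is negative, let $e(z)$ be any member of $[\kappa]^n$.

Let $r$ and $\mathcal A$ be given. Choose members $a_\xi$ of $\mathcal A$, for $\xi<\omega_1$, such that they have the same size, $h_p(r\cup a_\xi)$ has a constant value $M_0$, and each coordinate $\xi\mapsto a_\xi(i)$ is strictly increasing. Let $\lambda$ be the largest of the suprema of these coordinates. Fix $\lambda^-<\lambda$ above $r\cap\lambda$ and above those suprema that are smaller than $\lambda$. As $\cf(\lambda)=\omega_1$, we may pass to a subsequence and assume that the sets $b_\xi=a_\xi\setminus\lambda^-$ have a common size $w\geq 1$, and that $b_\xi<b_\eta$ whenever $\xi<\eta$.

Let $\rho=|r\setminus\lambda|$. For $R\in[\omega_1]^L$ and $i\in\omega$, put
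\[z_R=(r\setminus\lambda)\cup\bigcup_{\xi\in R}b_\xi,\qquad \mathcal H_i(R)=\{y\in[Lw+\rho]^p:u(z_R[y])>i\}.\]

\begin{claim}\label{claim: ruler}
There are $M\geq M_0$ and a ruler $\mathcal H$ of width $w$ such that for all $\zeta<\omega_1$ and $M'\geq M$, some $R\in[\omega_1\setminus\zeta]^L$ satisfies $\mathcal H_i(R)=\mathcal H$ whenever $M\leq i\leq M'$.
\end{claim}

\begin{proof}[Proof of the claim]
There are only countably many candidates for the pair $(M,\mathcal H)$, and a pair that works for $\zeta$ works for all smaller ordinals. So it suffices to find a pair for each $\zeta$ separately.

By Ramsey's theorem there are infinite sets $I_0\supseteq I_1\supseteq\cdots$ contained in $[\zeta,\zeta+\omega)$ such that $\mathcal H_i(R)$ has a constant value $\mathcal H^i$ for $R\in[I_i]^L$. The finite sets $\mathcal H^i$ decrease with $i$, so there are $M\geq M_0$ and $\mathcal H$ with $\mathcal H^i=\mathcal H$ for all $i\geq M$. Given $M'\geq M$, any $R\in[I_{M'}]^L$ satisfies the required equalities.

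It remains to see that $\mathcal H$ is a ruler. For each $i<w$, $(*)$ gives $R\in[I_M]^L$ such that all values of $u$ on $\{b_\xi(i):\xi\in R\}$ exceed $M$. This proves (R1). Clause (R2) holds because $M\geq M_0$. For (R3), pick $\xi_0<\dots<\xi_L$ in $I_M$. Let $R$ be obtained from this list by omitting $\xi_j$, and $R'$ by omitting $\xi_L$. Then $z_R[y]=z_{R'}[y']$ and $\mathcal H_M(R)=\mathcal H_M(R')=\mathcal H$.
\end{proof}

Let $t$ be given by Proposition \ref{prop: ruler} for $\mathcal H$, and write $x_L(\mathcal H)=j_0w+i_0$ with $j_0<L$ and $i_0<w$. By $(*)$, fix $Q\in[\omega_1]^K$ such that all values of $u$ on $\{b_\xi(0):\xi\in Q\}$ exceed $M$. We show that
\[A=\{b_\eta(i_0):\eta\text{ is a limit ordinal and }\max Q<\eta<\omega_1\}\]
is as required.

Fix $k\geq N$ and countable limit ordinals $\eta_0>\dots>\eta_{n-1}>\max Q$. For $j<n$ let
\[q_j=k-L+j_0-(L+j)t .\]
By the choice of $N$ we have $K\leq q_{n-1}<\dots<q_0<k-L$. Since each $\eta_j$ is a limit ordinal, there is $I\in[\omega_1]^{k-L}$ which has $Q$ as an initial segment and satisfies $I(q_j)=\eta_j$ for all $j<n$. Let
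\[z_0=r\cup\bigcup_{\xi\in I}a_\xi\qquad\text{and}\qquad M'=h_p(z_0).\]
Then $M'>M$, as $Q\subseteq I$. Apply Claim \ref{claim: ruler} to $\max I+1$ and $M'$ to obtain $R$, and let $z=z_0\cup\bigcup_{\xi\in R}a_\xi$. This is the union of $r$ and $k$ members of $\mathcal A$.

The choice of $Q$ gives $h_K(z)>M$. On the other hand, $z$ is a union of $L+1$ sets, each with $h_p\leq M'$, and $K>(L+1)(p-1)$. So $h_K(z)\leq M'$ by $(**)$. It follows that
\[\mathcal H_{h_K(z)}(R)=\mathcal H.\]
Now $z\setminus\lambda^-$ consists of the $k$ sets $b_\xi$ for $\xi\in I\cup R$, in increasing order, followed by $r\setminus\lambda$. In particular $z_R$ is a final segment of $z$. Hence $\Delta^*_\ell(z)=z_R(x_\ell(\mathcal H))$ for $\ell\in\{p,L\}$, and therefore $\sigma(z)=tw$.

Number these $k$ sets from $0$ to $k-1$. Then $\Delta^*_L(z)$ is the $i_0$-th element of set number $k-L+j_0$. Moving down $(L+j)tw$ places in $z$ leads to the $i_0$-th element of set number $q_j$, which is $b_{\eta_j}(i_0)$. Thus $e(z)=\{b_{\eta_j}(i_0):j<n\}$.
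\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: transfer}]
Let $\kappa=|G|$ and let $d$ witness $\kappa\not\to[\omega_1]^n_\theta$. Merging all nonzero colors of $d$ gives a $2$-coloring with no uncountable homogeneous set. So $\kappa\leq\beth_{n-1}$ by the first part of Fact \ref{fact: ER}. By the second part, a function $u$ as above exists with $p=n$. Let $N$ and $e$ be given by Proposition \ref{prop: extract}, and note that $N$ depends only on $n$.

The group $G$ embeds in a divisible group, and hence in a direct sum of $\kappa$ countable groups. This gives a countable-to-one map $\supp:G\to[\kappa]^{<\omega}$. Define
\[c(x)=d(e(\supp(x))).\]

Let $X\subseteq G$ be uncountable and let $k\geq N$. After shrinking $X$, we may assume that the supports of its members form a $\Delta$-system with root $r_0$, that each of them properly contains $r_0$, and that all members of $X$ have the same restriction $x^*$ to $r_0$. Let $r=\supp(kx^*)\subseteq r_0$, computed in the direct sum. For distinct $x_1,\dots,x_k\in X$,
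\[\supp(x_1+\dots+x_k)=r\cup\bigcup_{i=1}^k(\supp(x_i)\setminus r_0).\]
Apply Proposition \ref{prop: extract} to $r$ and $\{\supp(x)\setminus r_0:x\in X\}$. It gives an uncountable $A\subseteq\kappa$ such that $c''\FS_k(X)\supseteq d''[A]^n=\theta$.
\end{proof}

\subsection{Colorings of \texorpdfstring{$\omega_m$}{omega m}}\label{subsection: alephs}

Fix $m\geq 1$. To deduce Theorem \ref{theorem: main}, we need $\omega_m\not\to[\omega_1]^n_\omega$ for some finite $n$. Negative relations of this kind with large exponents go back to Shelah \cite[Section 5]{Shelah}, and we claim no novelty for the statement. We give a short derivation from Fact \ref{fact: TZ}, with no attempt to minimize $n$. The use of an integer to select a finite part of a countable set is taken from the square-bracket operation of \cite{Todorcevic87}.

Let $\chi$ be a large regular cardinal and let $\lhd$ well-order $H(\chi)$. Write $\Sk(x)$ for the Skolem hull of $x$ in $(H(\chi),\in,\lhd)$, and enumerate the definable Skolem functions in type $\omega$. For a finite $x\subseteq\omega_m$ and $t\in\omega$, let $F_t(x)$ be the set of ordinals below $\omega_m$ obtained by applying one of the first $t$ functions to arguments from $x$. These sets are finite, increase with $t$ and $x$, and satisfy $\bigcup_tF_t(x)=\Sk(x)\cap\omega_m$.

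By the argument of Kuratowski \cite{Kuratowski}, every finite $x\subseteq\omega_m$ is contained in $\Sk(x')$ for some $x'\subseteq x$ of size at most $m$. Indeed, this is clear for subsets of $\omega$. For the inductive step, let $\beta=\max x$, apply the inductive hypothesis to the image of $x\cap\beta$ under the $\lhd$-least injection of $\beta$ into $\omega_{m-1}$, and add $\beta$ to the preimage of the resulting set.

\begin{proposition}\label{prop: stationary}
There is $f:[\omega_m]^{4m+1}\to[\omega_m]^2$ with the following property. Let $A\subseteq\omega_m$ have order type $\omega_1$, and let $\langle\epsilon_\xi:\xi<\omega_1\rangle$ list the first $\omega_1$ ordinals of $\Sk(A)$ in increasing order. Then there is a stationary set $S\subseteq\omega_1$ of limit ordinals such that $\{\epsilon_\xi,\epsilon_\eta\}\in f''[A]^{4m+1}$ for all $\xi<\eta$ in $S$.
\end{proposition}

\begin{proof}
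By Fact \ref{fact: ER}, fix $u:[\omega_m]^{m+1}\to\omega$ with no infinite homogeneous set. Split a member of $[\omega_m]^{4m+1}$ into pieces $r<y<s<s'$ of sizes $m$, $m+1$, $m$ and $m$. Put $Z=F_{u(y)}(r\cup s)$ and $Z'=F_{u(y)}(r\cup s')$, and define
\[f(r\cup y\cup s\cup s')=\{\min(Z\setminus Z'),\ \min(Z'\setminus Z)\}.\]
If one of the two differences is empty, let the value be $\{0,1\}$.

Let $\langle\alpha_\xi:\xi<\omega_1\rangle$ be the increasing enumeration of $A$. Each $\epsilon_\xi$ is below $\omega_m$, since $\epsilon_\xi\leq\alpha_\xi$. So we can choose $x_\xi\in[A]^{\leq m}$ and $t_\xi\in\omega$ with $\epsilon_\xi\in F_{t_\xi}(x_\xi)$. By Fodor's lemma there is a stationary set $S$ of limit ordinals on which $t_\xi$ and $x_\xi\cap\alpha_\xi$ have constant values $t^*$ and $r^*$. Extend $r^*$ to some $r\in[A]^m$, and for $\xi\in S$ extend $x_\xi\setminus\alpha_\xi$ to some $s_\xi\in[A\setminus\alpha_\xi]^m$. By $(*)$, choose $y\in[A]^{m+1}$ with $r<y$ and $u(y)\geq t^*$.

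For $\xi\in S$, the set $Z_\xi=F_{u(y)}(r\cup s_\xi)$ is a finite subset of $\Sk(A)$ containing $\epsilon_\xi$. In particular, $Z_\xi\cap\epsilon_\xi$ is a finite subset of $\{\epsilon_\zeta:\zeta<\xi\}$. Applying Fodor's lemma again and intersecting with a club, we may assume that for all $\xi<\eta$ in $S$,
\[Z_\xi\cap\epsilon_\xi=Z_\eta\cap\epsilon_\eta,\qquad \epsilon_\eta\notin Z_\xi,\qquad y<s_\xi<s_\eta .\]
Then $\min(Z_\xi\setminus Z_\eta)=\epsilon_\xi$ and $\min(Z_\eta\setminus Z_\xi)=\epsilon_\eta$. Hence $f(r\cup y\cup s_\xi\cup s_\eta)=\{\epsilon_\xi,\epsilon_\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
For each limit ordinal $\alpha<\omega_m$, let $C_\alpha$ be the $\lhd$-least club in $\alpha$ of order type $\cf(\alpha)$. For $x\in[\omega_m]^{4m+1}$, let $d(x)=o(C_\beta,C_\alpha)$ if $f(x)$ consists of limit ordinals $\alpha<\beta$, and let $d(x)=0$ otherwise. By Theorem \ref{theorem: transfer}, it suffices to show that $d$ takes all colors on every $A\subseteq\omega_m$ of order type $\omega_1$.

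Let $\epsilon_\xi$ and $S$ be as in Proposition \ref{prop: stationary}. The set $\{\epsilon_\xi:\xi\in S\}$ need not be stationary in its supremum, so we pass to the transitive collapse $\pi$ of $\Sk(A)$. For $\xi\in S$ we have $\pi(\epsilon_\xi)=\xi$. Hence $\epsilon_\xi$ is a limit ordinal, and $\pi(C_{\epsilon_\xi})$ is a club in $\xi$ of order type $\pi(\cf(\epsilon_\xi))$. There are only finitely many infinite cardinals below $\omega_m$, so we may assume that this order type is constant on $S$.

Given $j\in\omega$, Fact \ref{fact: TZ} provides $\xi<\eta$ in $S$ with $o(\pi(C_{\epsilon_\eta}),\pi(C_{\epsilon_\xi}))=j$. The definition of $o$ is absolute for transitive models of ZFC without the power set axiom. By elementarity, $o(C_{\epsilon_\eta},C_{\epsilon_\xi})=j$. Thus $j\in d''[A]^{4m+1}$.
\end{proof}

\section{Optimality}

We now examine which features of Theorem \ref{theorem: main} can be changed. The set $X$ has to be uncountable. Indeed, for any $c:G\to\omega$ and any $k$, Ramsey's theorem gives an infinite $X$ such that $c$ is either always or never $0$ on $\FS_k(X)$.

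The restriction on the size of the group cannot be relaxed in ZFC either, and $N$ has to depend on $m$. This is a standard consequence of the Erd\H{o}s--Rado theorem.

\begin{proposition}\label{prop: size}
If $G$ is an Abelian group and $|G|>\beth_{k-1}$, then every $c:G\to\omega$ is constant on $\FS_k(X)$ for some uncountable $X\subseteq G$. In particular, under GCH the number $N$ of Theorem \ref{theorem: main} is greater than $m$, and no $N$ works for a group of size $\aleph_\omega$.
\end{proposition}

\begin{proof}
Apply Fact \ref{fact: ER} to the coloring $\{x_1,\dots,x_k\}\mapsto c(x_1+\dots+x_k)$ of $[G]^k$.
\end{proof}

Lastly, Chang's conjecture is the only obstacle to having more colors. For $m\geq 2$, the relation $(\omega_m,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ says that every $\varphi:[\omega_m]^{<\omega}\to\omega_1$ takes only countably many values on the finite subsets of some uncountable set. It is consistent relative to large cardinals. The next proposition is an additive counterpart of the equivalences in \cite{Todorcevic3D} and \cite[Theorem 1.2]{TZstepping}.

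\begin{proposition}\label{prop: Chang}
Let $m\geq 2$ and let $G$ be an Abelian group of size $\aleph_m$. The following are equivalent.
\begin{enumerate}
\item $(\omega_m,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ fails.
\item There are $k$ and $c:G\to\omega_1$ such that $c''\FS_k(X)=\omega_1$ for all uncountable $X\subseteq G$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (2) holds, then coloring each finite subset of $G$ by the color of its sum witnesses (1).

Assume (1), and let $\varphi$ be the $\lhd$-least witness. If $A\subseteq\omega_m$ has order type $\omega_1$, then $\Sk(A)$ contains the uncountable set $\varphi''[A]^{<\omega}$, and so contains all countable ordinals. Thus $\epsilon_\xi=\xi$ in Proposition \ref{prop: stationary}, and $f''[A]^{4m+1}\supseteq[S]^2$ for an uncountable $S\subseteq\omega_1$. Take a witness to $\omega_1\not\to[\omega_1]^2_{\omega_1}$ from \cite{Todorcevic87} and extend it arbitrarily to $[\omega_m]^2$. Its composition with $f$ witnesses $\omega_m\not\to[\omega_1]^{4m+1}_{\omega_1}$. Now apply Theorem \ref{theorem: transfer}.
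\end{proof}

\section{A consequence regarding monochromatic sums}

For two colors, Theorem \ref{theorem: transfer} determines in ZFC exactly which groups satisfy an analogue of the theorem of Komj\'ath and of Soukup and Weiss. A case with two summands, for groups of size at most $2^{\aleph_1}$ under CH and sets $X$ of size $\aleph_2$, is contained in \cite[Theorem B]{FeldmanRinot}.

\begin{corollary}\label{corollary: two}
For an uncountable Abelian group $G$, the following are equivalent.
\begin{enumerate}
\item $|G|<\beth_\omega$.
\item There are $k\geq 1$ and $c:G\to 2$ such that $c$ is not constant on $\FS_k(X)$ for any uncountable $X\subseteq G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{prop: size} shows that (2) implies (1). Conversely, suppose that $|G|\leq\beth_m$ with $m\geq 1$. Sierpi\'nski's coloring and the stepping-up lemma give $\beth_m\not\to(\omega_1)^{m+1}_2$; see \cite{EHR}. For two colors this is the same as $\beth_m\not\to[\omega_1]^{m+1}_2$, so Theorem \ref{theorem: transfer} applies.
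\end{proof}

\section{Open questions}

Our extraction map spends many summands on locating the others, and we do not know whether this is necessary.

\begin{question}
Can one take $N=n$ in Theorem \ref{theorem: transfer}? In particular, do three summands suffice for groups of size $\aleph_2$ under CH?
\end{question}

The function $u$ behind our cuts exists only on cardinals below $\beth_\omega$.

\begin{question}
Let $G$ be an Abelian group and let $\lambda>\beth_\omega$ be a regular cardinal with $|G|\not\to[\lambda]^n_\omega$. Are there $k$ and $c:G\to\omega$ such that $c''\FS_k(X)=\omega$ for all $X\in[G]^\lambda$?
\end{question}

\end{document}
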